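\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ex}{\mathfrak{A}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\zone}{\mathrm{zone}}
\newcommand{\Thy}{\mathrm{Th}}
\newcommand{\TA}{\mathrm{TA}_2}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Pair}{\mathrm{Pair}}
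\newcommand{\Lbar}{L_{\mathrm{bar}}}
\newcommand{\myPar}[1]{\medskip\noindent{\bf #1$\ $}}

\title{Uniformisation over the binary tree\\ requires second-order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A formula $\varphi(X,Y)$ is uniformised by a function that picks one witness $Y$ for each $X$ that has any. Monadic second-order logic (MSO) over the infinite binary tree cannot always define such a function, and for this reason some regular tree languages have no unambiguous automaton. One may hope to repair the defect by adding the missing functions to the logic.

We show that every such repair destroys Rabin's decidability theorem. There is a single formula, whose witnesses are finite sets, such that the MSO theory of the tree with \emph{any} function uniformising it interprets full second-order arithmetic. Likewise, there is a regular language such that every way of selecting accepting runs, for every automaton recognising it, interprets second-order arithmetic.

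This lower bound is exact. It does not follow from the known undecidability of the tree with a well-order: we also uniformise all MSO formulae by functions from which no well-order of the nodes can be defined. The core of the proof is a counting argument familiar from hat-guessing games.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A non-deterministic automaton may have many accepting runs over one input, and it is often important to single out one of them. In logical terms this is \emph{uniformisation}: given a formula $\varphi(X,Y)$, one looks for a definable function that picks a witness $Y$ whenever there is one. Over infinite words MSO can always do this~\cite{siefkes,ls98}. Rabin asked whether the same holds for the infinite binary tree, in the paper where he proved its MSO theory decidable~\cite{rabin}. Gurevich and Shelah~\cite{gs} showed that it does not: MSO cannot even choose a node from a non-empty set. Set parameters do not help~\cite{ls96,cl}. Further negative results concern trees with countably many branches~\cite{bs} and the selection of countably many witnesses~\cite{rabinovich}. For automata, the consequence is that some regular tree languages are not unambiguous~\cite{clnw}, and that the degrees of ambiguity form a strict hierarchy~\cite{rt}.

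These results describe what MSO can do on its own. They leave open the natural remedy of supplying the choices from outside. Skrzypczak~\cite{skrzypczak} follows this route to prove that unambiguous languages exhaust the index hierarchy. He enriches a parity game with non-regular information, comparisons of ordinal signatures, that fixes one winning strategy, and he suggests that complications of this kind cannot be avoided. This raises the question of how much has to be added to the tree in order to make all the choices, and in particular whether it can be done while keeping the theory decidable.

The closest earlier result is due to Carayol and L\"oding~\cite{cl}, see also~\cite{clnw}: the tree together with any well-order of its nodes has an undecidable MSO theory. However, a uniformising function need not come from a well-order or from ordinal ranks. It can be an arbitrary function, built with the axiom of choice and designed to be harmless. Our main theorem says that for one formula no such function is harmless. By $\TA$ we denote the set of true sentences of second-order arithmetic.

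\begin{theorem}
\label{thm:main}
There is a weak MSO formula $\beta(M,Y)$, satisfied only by finite sets $Y$, with the following property. If $\Ex$ is an expansion of the binary tree by arbitrary predicates on nodes and sets, and some function uniformising $\beta$ is MSO-definable in $\Ex$ with parameters, then $\TA$ is many-one reducible to the MSO theory of $\Ex$. In particular, no expansion of the binary tree has both a decidable MSO theory and the uniformisation property.
\end{theorem}

The second theorem is the counterpart for automata. The language $\Lbar$ defined by $\exists Y\,\beta(M,Y)$ cannot be disambiguated by any means weaker than second-order arithmetic, even if one is free to change the automaton.

\begin{theorem}
\label{thm:runs}
Let $\Aa$ be any non-deterministic parity tree automaton recognising $\Lbar$. Suppose that an expansion $\Ex$ defines, with parameters, a relation that assigns to each tree in $\Lbar$ a non-empty finite set of accepting runs of $\Aa$ over that tree. Then $\TA$ is many-one reducible to the MSO theory of $\Ex$.
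\end{theorem}

The last theorem shows that Theorem~\ref{thm:main} cannot be obtained by defining a well-order and invoking~\cite{cl}, and that its bound cannot be raised.

\begin{theorem}
\label{thm:sharp}
There are expansions $\Ex_1$ and $\Ex_2$ of the binary tree, each of which uniformises every MSO formula of the tree, such that:
\begin{enumerate}
\item no well-order of the nodes is MSO-definable in $\Ex_1$, even with parameters;
\item the MSO theory of $\Ex_2$ is many-one reducible to $\TA$.
\end{enumerate}
\end{theorem}

The formula $\beta$ asks to make a forest finite by cutting off at most one subtree in each family of siblings. We show that any function doing this can be steered in two opposite ways. It can be made to cut in a prescribed region, by a suitable choice of the input inside that region. It can also be kept out of a region for many given inputs at once, by a suitable choice of the input outside it. Alternating between the two, we make the function encode an arbitrary system of links along one branch of the tree.

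\section{Basic notions}
\label{sec:basic}

A \emph{node} is a word in $\{0,1\}^*$ and a \emph{branch} is a word in $\{0,1\}^\w$. We write $\epsilon$ for the empty word and $\preceq$ for the prefix order. The set $\cone(v)$ consists of the nodes $w\succeq v$. The words \emph{minimal} and \emph{incomparable} refer to $\preceq$, and $\min X$ is the set of minimal elements of $X$.

A \emph{tree} over a finite alphabet $A$ is a function $t\colon\{0,1\}^*\to A$. Its subtree in $v$ is $t\restr v\colon w\mapsto t(vw)$, and $t[v\leftarrow s]$ is the result of replacing this subtree by $s$. An $n$-tuple of sets of nodes is identified with a tree over $\{0,1\}^n$.

\myPar{Automata} An \emph{automaton} is a non-deterministic parity tree automaton $\langle A,Q,\Delta,I,\Omega\rangle$, with transitions $\Delta\subseteq Q\times A\times Q\times Q$, initial states $I$, and priorities $\Omega\colon Q\to\w$. A \emph{run} over $t$ is a tree $\rho$ over $Q$ with $(\rho(v),t(v),\rho(v0),\rho(v1))\in\Delta$ for all $v$. Unless another starting state is named, $\rho(\epsilon)\in I$. A run is \emph{accepting} if on each branch the least priority seen infinitely often is even. An automaton is \emph{unambiguous} if no tree has two accepting runs.

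\myPar{Games} We use positional determinacy of parity games~\cite{ej} in its uniform version. Each position is winning for one of the players, and each player has one positional strategy that wins from all of his winning positions.

\myPar{Logic} The structure $\TT$ consists of the nodes with the two successor relations. MSO quantifies over nodes and sets of nodes, while \emph{weak} MSO quantifies over nodes and finite sets. By Rabin's theorem~\cite{rabin}, MSO formulae over $\TT$ and automata define the same sets of trees, and the translations are effective.

An \emph{expansion} $\Ex$ is $\TT$ together with additional predicates, whose arguments are nodes or sets of nodes. These predicates may occur in formulae as atoms. This also covers extensions of MSO by new quantifiers, as one can take the relations they define as predicates. By $\Thy(\Ex)$ we denote the set of MSO sentences true in $\Ex$. A relation is \emph{definable} in $\Ex$ if it is defined by an MSO formula in which some free variables may be fixed as parameters. A function is definable if its graph is.

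A function $F$ \emph{uniformises} $\varphi(\bar X,Y)$ if $\varphi(\bar X,F(\bar X))$ holds for every $\bar X$ satisfying $\exists Y\,\varphi(\bar X,Y)$. An expansion uniformises $\varphi$ if some such function is definable in it.

\section{The formula}
\label{sec:formula}

Let $M$ be a set of nodes, seen as a forest under $\preceq$. Two distinct elements of $M$ are \emph{siblings} in $M$ if they have the same set of proper prefixes in $M$. In particular, any two minimal elements are siblings. A family of siblings can be arbitrarily large.

\begin{definition}
A \emph{barrier} of $M$ is a finite set $Y\subseteq M$ such that no two elements of $Y$ are siblings in $M$, and all but finitely many elements of $M$ have a prefix in $Y$. The formula $\beta(M,Y)$ says that $Y$ is a barrier of $M$.
\end{definition}

Clearly $\beta$ can be written in weak MSO.

\begin{example}
For $M=0^+\cup 1^+$ the set $\{0,11\}$ is a barrier, while $\{0,1\}$ is not. The set $\{0,1\}^+$ has no barrier.
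\end{example}

We will only ask for barriers of sets from the following class. A branch $\alpha$ is a \emph{limit} of $M$ if every finite prefix of $\alpha$ is a prefix of some element of $M$. By K\"onig's lemma every infinite set has a limit.

\begin{definition}
A set $M$ is \emph{sparse} if it has at most countably many limits and each of them has infinitely many prefixes in $M$.
\end{definition}

A finite set has no limits. A limit of $M\cup M'$ is a limit of $M$ or of $M'$. The limits of $M\cap\cone(v)$ are the limits of $M$ that pass through $v$. Hence we obtain:

\begin{fact}
\label{ft:closure}
Finite sets are sparse. Sparse sets are closed under finite unions and under intersections with cones.
\end{fact}

\begin{lemma}
\label{lem:barriers}
Let $M$ be sparse.
\begin{enumerate}
\item\label{it:exists} $M$ has a barrier.
\item\label{it:meets} Every barrier of $M$ contains a prefix of every limit of $M$.
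\item\label{it:min} If $Y\subseteq M$ contains no two siblings and contains a prefix of every limit of $M$, then $\min Y$ is a barrier of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~\ref{it:exists}, first note that $\min M$ is finite. Otherwise it has a limit $\alpha$. This is also a limit of $M$, so it has a prefix $m\in M$. A longer prefix of $\alpha$ extends to an element of $\min M$, which is then not minimal.

For $m\in M$ let $M_m=\{m'\in M\mid m\prec m'\}$. This set is sparse by Fact~\ref{ft:closure}. Suppose that $M_m$ has a barrier for every $m\in\min M$, with at most one exception. Then the union of these barriers, together with the exceptional element if there is one, is a barrier of $M$. Thus a sparse set $M$ without a barrier has two distinct minimal elements $m$ for which $M_m$ is again a sparse set without a barrier. Iterating this embeds the full binary tree into $M$ and yields uncountably many limits, a contradiction.

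Item~\ref{it:meets} holds because a limit has infinitely many prefixes in $M$, and almost all of them have a prefix in the barrier.

For Item~\ref{it:min}, let $N$ be the set of elements of $M$ that have no proper prefix in $Y$. Since $\min Y\subseteq N$, it suffices to show that $N$ is finite. Otherwise $N$ has a limit, this limit has a prefix $y\in Y$, and so some element of $N$ properly extends $y$. This contradicts the definition of $N$.
\end{proof}

A \emph{selector} is a function $F$ such that $F(M)$ is a barrier of $M$ for every sparse $M$. By Item~\ref{it:exists}, every function uniformising $\beta$ is a selector.

\section{Interpreting arithmetic}
\label{sec:arithmetic}

Theorem~\ref{thm:main} is a consequence of the following proposition.

\begin{proposition}
\label{pro:selector}
If a selector is definable in $\Ex$ then $\TA$ is many-one reducible to $\Thy(\Ex)$.
\end{proposition}

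Fix a selector $F$. We first write down a formula that uses $F$ to define a binary relation on nodes. It has three set parameters $V$, $P$, $R$. For $x\in V$ let
\[
\zone(x)=\big\{w\notin\cone(x)\ \big|\ \text{$z0\preceq w$ for every $z\in V$ with $z\prec x$}\big\}.
\]
Let $\Win(x,y)$ say that $x,y\in V$, that $x\preceq y$, and that
\[
F\Big(\big(P\cap\zone(x)\big)\cup\big(R\cap\cone(y1)\big)\Big)\ \text{ contains a minimal element of }\ R\cap\cone(y1).
\]
Let $\Link(x,y;V,P,R)$ say that $x$ is the longest node satisfying $\Win(x,y)$. These are MSO formulae with one occurrence of $F$. The next lemma carries the combinatorial content of the proof.

\begin{lemma}
\label{lem:links}
There is a set $V=\{x_0\prec x_1\prec\cdots\}$ with the following property. For every injective $g\colon\w\to\w$ with $g(i)>i$ for all $i$, there are sets $P$ and $R$ such that
\[
\Link(x_i,x_m;V,P,R)\quad\text{if and only if}\quad m=g(i).
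\]
\end{lemma}

We postpone its proof to Section~\ref{sec:links} and first derive the proposition. That a suitable unary function gives arithmetic in monadic logic goes back to Robinson~\cite{robinson} and to Elgot and Rabin~\cite{er}. We include a direct argument.

\begin{proof}[Proof of Proposition~\ref{pro:selector}]
Take a bijection $i\mapsto(e_1(i),e_2(i))$ from $\w$ to $\w\times\w$. For $k=1,2$ let $g_k(i)$ be the least $m>i$ with $e_k(m)=e_k(i)$. Both functions are injective, so Lemma~\ref{lem:links} provides sets $P_k$, $R_k$ for them, with a common set $V$. Let $\sim_k$ be the least equivalence relation on $V$ that contains $\Link(\cdot,\cdot\,;V,P_k,R_k)$. It is MSO-definable from $\Link$, and $x_i\sim_k x_m$ holds exactly when $e_k(i)=e_k(m)$. Put $D=\{x_i\mid e_1(i)=e_2(i)\}$. Then $D$ is infinite and the formula
\[
\Pair(a,b,c)\quad\equiv\quad a,b\in D\ \wedge\ c\sim_1 a\ \wedge\ c\sim_2 b
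\]
defines an injection $(a,b)\mapsto c$ from $D\times D$ into the nodes. Let $\bar Z$ list all the parameters of this formula, including $D$ and those used to define $F$ in $\Ex$.

Let $\psi$ be a sentence of second-order arithmetic. We compute a sentence $\psi'$ of pure second-order logic, with unary and binary relation variables, that holds in a set exactly when that set is countably infinite and $\psi$ is true. It asserts that there are a zero and a successor function satisfying the second-order Peano axioms, and that $\psi$ holds for them. Addition and multiplication are expressed through their recursive definitions, which only requires quantifiers over unary functions.

Now let $\psi''$ be the MSO sentence saying that there exist $\bar Z$ such that:
\begin{itemize}
\item $\Pair$ defines an injection from $D\times D$ into the nodes, and
\item $\psi'$ holds in $D$, where each binary relation variable $E$ is replaced by a set variable and $E(a,b)$ is read as $\exists c\in E.\ \Pair(a,b,c)$.
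\end{itemize}
For \emph{any} $\bar Z$ satisfying the first item, every binary relation on $D$ is coded by a set of nodes. So the second item evaluates $\psi'$ in its standard semantics, and $\psi''$ implies $\psi$. Conversely, if $\psi$ is true then the parameters constructed above witness $\psi''$. Thus $\psi\mapsto\psi''$ is the required reduction.
\end{proof}

\begin{remark}
The same proof applies to any structure in which a copy of $\TT$ and a selector on that copy are definable. The parameters of the copy are simply added to $\bar Z$.
\end{remark}

\section{Construction of the links}
\label{sec:links}

We now prove Lemma~\ref{lem:links}. The selector $F$ remains fixed. We will apply it to sets made of three parts.

\begin{definition}
A \emph{frame} is a pair $(C,u)$ of a sparse set and a node such that no element of $C$ properly extends $u$. Given a frame and a node $x\succ u$:
\begin{itemize}
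\item a \emph{background for $x$} is a sparse set whose elements properly extend $u$ and are incomparable with $x$;
\item a \emph{tail at $x$} is a sparse subset of $\cone(x)$;
\item a tail $T$ \emph{wins against} a background $B$ if $F(C\cup B\cup T)$ contains an element of $\min T$.
\end{itemize}
\end{definition}

The set $C\cup B\cup T$ is sparse by Fact~\ref{ft:closure}. Whether $T$ wins depends only on the sets $C$, $B$, $T$, and the empty tail never wins. If $u\prec x\preceq y$ then every background for $x$ is a background for $y$, and every tail at $y$ is a tail at $x$.

\subsection{Making a tail win}

A frame $(C,u)$ is \emph{rich} if for every $x\succ u$ and every background $B$ for $x$, some tail at $x$ wins against $B$.

\begin{lemma}
\label{lem:rich}
For every node $v$ there is a rich frame $(C,u)$ with $C\cup\{u\}\subseteq\cone(v)$.
\end{lemma}

\begin{proof}
Assume that there is none. We define frames $(C_n,u_n)$ inside $\cone(v)$, starting with $(C_0,u_0)=(\emptyset,v)$. As $(C_n,u_n)$ is not rich, there are a node $u_{n+1}\succ u_n$ and a background $B_n$ for $u_{n+1}$ against which no tail at $u_{n+1}$ wins in this frame. Put
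\[
C_{n+1}=C_n\cup B_n\cup\{u_{n+1}\}.
\]
This set is sparse and none of its elements properly extends $u_{n+1}$, so $(C_{n+1},u_{n+1})$ is a frame.

Let $M=\bigcup_n C_n$ and let $\alpha$ be the branch through all the nodes $u_n$. The elements of $B_n$ are incomparable with $u_{n+1}$, so the prefixes of $\alpha$ in $M$ are exactly $u_1,u_2,\ldots$ Any other limit of $M$ misses some $u_n$. Since $M\subseteq C_n\cup\cone(u_n)$, it is then a limit of the sparse set $C_n$. It follows that $M$ is sparse.

By Item~\ref{it:meets} of Lemma~\ref{lem:barriers}, the set $F(M)$ contains $u_{n+1}$ for some $n\geq 0$. Let $T=M\cap\cone(u_{n+1})$. This is a tail at $u_{n+1}$ with $\min T=\{u_{n+1}\}$, and $M=C_n\cup B_n\cup T$. Hence $T$ wins against $B_n$ in the frame $(C_n,u_n)$, contrary to the choice of $B_n$.
\end{proof}

\subsection{Making many tails lose}

The next proof is the standard averaging argument for hat-guessing games, see e.g.~\cite{hats}.

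\begin{lemma}
\label{lem:hats}
For every frame $(C,u)$ and every $r\geq 1$ there is a node $x\succ u$ such that, for any $r$ tails at $x$, there is a background for $x$ against which none of them wins.
\end{lemma}

\begin{proof}
Assume the contrary and take $r+1$ pairwise incomparable nodes $y_0,\ldots,y_r\succ u$. For each $a\in\{0,\ldots,r\}$ there are tails $T_{a,1},\ldots,T_{a,r}$ at $y_a$ such that, against every background for $y_a$, at least one of them wins. For a tuple $c=(c_0,\ldots,c_r)\in\{1,\ldots,r\}^{r+1}$ let
\[
M_c=C\cup T_{0,c_0}\cup\cdots\cup T_{r,c_r}.
\]
Say that $a$ is \emph{hit in $c$} if $F(M_c)$ contains an element of $\min T_{a,c_a}$.

The proper prefixes in $M_c$ of an element of $\min T_{a,c_a}$ are exactly the prefixes of $u$ that belong to $C$. So all these elements, for all $a$, are siblings in $M_c$. As $F(M_c)$ is a barrier, at most one $a$ is hit in $c$.

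Now fix $a$ and all the coordinates $c_b$ with $b\neq a$. The set $\bigcup_{b\neq a}T_{b,c_b}$ is a background for $y_a$, so $a$ is hit for at least one value of $c_a$. Hence each $a$ is hit in at least $r^r$ tuples. Counting the pairs $(a,c)$ such that $a$ is hit in $c$ gives $(r+1)\cdot r^r\leq r^{r+1}$, which is false.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:links}}

We first choose frames and nodes that do not depend on $g$. Let $v_0=\epsilon$. Given $v_j$, take a rich frame $(C_j,u_j)$ inside $\cone(v_j)$ from Lemma~\ref{lem:rich}. Let $x_j\succ u_j$ be the node given by Lemma~\ref{lem:hats} for this frame and $r=j+1$, and put $v_{j+1}=x_j0$. Let $V=\{x_0,x_1,\ldots\}$. Then
\[
\zone(x_j)=\cone(v_j)\setminus\cone(x_j).
\]
These zones are pairwise disjoint, and so are the sets $\cone(x_m1)$ for $m\in\w$.

Now let $g$ be given. By induction on $j$ we choose, in the frame $(C_j,u_j)$, a background $B_j$ for $x_j$ and a tail $T_j$ at $x_{g(j)}1$.
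\begin{description}
\item[(Lose)] The sets $T_i$ with $i<j\leq g(i)$ have already been chosen. They are tails at $x_j$, and there are at most $j$ of them. Pad their list with empty tails to length $j+1$. By the choice of $x_j$, there is a background $B_j$ for $x_j$ against which none of them wins.
\item[(Win)] The set $B_j$ is also a background for $x_{g(j)}1$. As the frame is rich, there is a tail $T_j$ at $x_{g(j)}1$ that wins against $B_j$.
\end{description}
Put $P=\bigcup_j(C_j\cup B_j)$ and $R=\bigcup_i T_i$. Since $C_j\cup B_j\subseteq\zone(x_j)$, we have $P\cap\zone(x_j)=C_j\cup B_j$. Since $g$ is injective, the set $R\cap\cone(x_m1)$ equals $T_i$ when $m=g(i)$, and it is empty when $m$ is not a value of $g$.

If $m$ is not a value of $g$ then $\Win(x_j,x_m)$ fails for all $j$, so no node is linked to $x_m$. Suppose that $m=g(i)$. For $j\leq m$ the formula $\Win(x_j,x_m)$ says precisely that $T_i$ wins against $B_j$ in the frame $(C_j,u_j)$. This is true for $j=i$ by (Win), and false for $i<j\leq m$ by (Lose). So $x_i$ is the longest node $x$ with $\Win(x,x_m)$, that is, the only node linked to $x_m$.

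This proves Lemma~\ref{lem:links}, and with it Proposition~\ref{pro:selector} and Theorem~\ref{thm:main}.

\section{Selecting runs}
\label{sec:runs}

An automaton for $\Lbar$ need not guess a barrier, since it may verify the existence of one indirectly. To prove Theorem~\ref{thm:runs} we show that a barrier can nevertheless be read off each accepting run. We use a variant of the game between Automaton and Pathfinder~\cite{gh}. A game of this kind was used in~\cite{clnw} to extract choices from runs.

\begin{proposition}
\label{pro:run-to-barrier}
Let $\Aa$ be an automaton over $\{0,1\}$ that accepts only sets from $\Lbar$. There is an MSO formula over $\TT$ which, given a sparse set $M$ and an accepting run $\rho$ of $\Aa$ over $M$, defines a barrier of $M$.
\end{proposition}

The \emph{$N$-children} of a node $w$ are the minimal elements of $\{m\in N\mid w\prec m\}$. Any two of them are siblings in $N$. Consider a set $N$, an accepting run $\rho$ over $N$, a node $w$, and two distinct $N$-children $w_0$, $w_1$ of $w$, listed in lexicographic order. The \emph{fork} of these data is the tuple
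\[
\big(\rho(w),N(w);\ p_0,\rho(w_0);\ p_1,\rho(w_1)\big),
\]
where $N(w)\in\{0,1\}$ is the letter in $w$ and $p_d$ is the least priority of $\rho$ on the path from $w$ to $w_d$, both ends included. There are finitely many forks.

We define a finite parity game. In a position $(q,c)\in Q\times\{0,1\}$, Automaton picks a fork of the form $(q,c;p_0,q_0;p_1,q_1)$, and he loses if there is none. Pathfinder then picks $d\in\{0,1\}$. The round has priority $p_d$ and leads to the position $(q_d,1)$. Automaton wins an infinite play if the least priority seen infinitely often is even.

\begin{lemma}
\label{lem:pathfinder}
Pathfinder wins from $(q,0)$ for every initial state $q$.
\end{lemma}

\begin{proof}
Otherwise Automaton has a positional winning strategy from such a position. For each fork fix data $N,\rho,w,w_0,w_1$ that produce it. The \emph{piece} of the fork is the subtree of $(N,\rho)$ in $w$, with the two nodes coming from $w_0$ and $w_1$ distinguished as its \emph{joints}.

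Start with the piece of the fork $(q,0;p_0,q_0;p_1,q_1)$ chosen by the strategy in $(q,0)$. Replace the subtrees in its joints by the pieces of the forks chosen in $(q_0,1)$ and $(q_1,1)$, and continue in the same way forever. A replacement changes neither the letter nor the state in the joint. So the result is a set $M'$ with $\epsilon\notin M'$, together with a run over $M'$ that starts in $q$.

This run is accepting. A branch with finitely many joints ends inside one piece, where it agrees with a branch of an accepting run. A branch with infinitely many joints follows a play consistent with the strategy, and it has the same least recurring priority as that play.

On the other hand, the two joints of each piece are siblings in $M'$, and every prefix of a joint that belongs to $M'$ is itself a joint. Let $Y\subseteq M'$ contain no two siblings. Starting at the root and always moving to a joint outside $Y$, we find infinitely many elements of $M'$ with no prefix in $Y$. Thus $M'$ is accepted but has no barrier, a contradiction.
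\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:run-to-barrier}]
Fix a positional strategy $\tau$ of Pathfinder that wins from all the positions in Lemma~\ref{lem:pathfinder}. It is a function from forks to $\{0,1\}$.

Let $M$ and $\rho$ be given. If $\epsilon\in M$, the formula defines the barrier $\{\epsilon\}$. Otherwise each $m\in M$ is an $M$-child of a unique $w\in M\cup\{\epsilon\}$, and its siblings are the other $M$-children of $w$. Call $m$ \emph{passable} if it has a sibling $m'$ such that $\tau$, applied to the fork given by $w$, $m$, and $m'$, picks the side of $m$. Let $Y$ be the set of elements of $M$ that are not passable. As $\tau$ is a finite table, $Y$ is MSO-definable from $M$ and $\rho$.

Of any two siblings at least one is passable, so $Y$ contains no two siblings. Suppose that a limit $\alpha$ of $M$ has no prefix in $Y$. Then its prefixes $m_1\prec m_2\prec\cdots$ in $M$ are all passable. The forks witnessing this form an infinite play from $(\rho(\epsilon),0)$ that is consistent with $\tau$. The priorities of this play are the minima of the priorities of $\rho$ on consecutive segments of $\alpha$. Since $\rho$ is accepting, Automaton wins the play, which is impossible.

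By Item~\ref{it:min} of Lemma~\ref{lem:barriers}, the set $\min Y$ is a barrier of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Every sparse set $M$ belongs to $\Lbar$. Applying Proposition~\ref{pro:run-to-barrier} to the runs assigned to $M$, we obtain a definable, finite, non-empty family of barriers of $M$. Finite sets of nodes carry an MSO-definable linear order: $Y$ precedes $Y'$ if the lexicographically least node of their symmetric difference lies in $Y$. Taking the least barrier of the family defines a selector in $\Ex$, and Proposition~\ref{pro:selector} applies.
\end{proof}

In the spirit of~\cite{skrzypczak}, one may try to help an unambiguous automaton by annotating its input. For $\Lbar$, every annotation of the nodes that achieves this is as strong as arithmetic.

\begin{corollary}
Let $\Uu$ be an unambiguous automaton over $\{0,1\}\times B$ that accepts $(M,z)$ only if $M\in\Lbar$. Let $f$ be any function such that $\Uu$ accepts $(M,f(M))$ for all $M\in\Lbar$. Then $\TA$ is many-one reducible to $\Thy(\TT,f)$.
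\end{corollary}

\begin{proof}
Erasing the coordinate $B$ from the transitions of $\Uu$ gives an automaton recognising $\Lbar$. The unique accepting run of $\Uu$ over $(M,f(M))$ is an accepting run of this automaton over $M$, and it is definable from $M$ in $(\TT,f)$.
\end{proof}

Finally, let $X$ be a prefix-closed set with at most countably many limits. A \emph{skeleton} of $X$ chooses one child in $X$ for every node of $X$ that has any, in such a way that each limit follows the chosen child at almost all of its nodes. Bilkowski and Skrzypczak~\cite{bs} showed that MSO cannot select skeletons. This result can be strengthened in the same way.

\begin{corollary}
If $S$ is any function assigning a skeleton to each such set $X$, then $\TA$ is many-one reducible to $\Thy(\TT,S)$.
\end{corollary}

\begin{proof}
Given a sparse set $M$, let $X$ be the set of prefixes of its elements. It has the same limits as $M$. From each $w\in M$ follow the children chosen by $S(X)$ until the next element of $M$ is reached, if ever, and put this element into $Y$. The set $Y$ contains no two siblings and contains a prefix of every limit. So $M\mapsto\min Y$ is a definable selector, by Lemma~\ref{lem:barriers}.
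\end{proof}

\section{Why a well-order is not needed}
\label{sec:no-order}

This section proves the first item of Theorem~\ref{thm:sharp}. We construct uniformising functions that pass only finitely much information through each node. The amount grows with the depth of the node.

\begin{definition}
Let $L$ be a set of trees and $v$ a node. Write $s\approx_v s'$ if for every tree $t$ we have $t[v\leftarrow s]\in L\Leftrightarrow t[v\leftarrow s']\in L$. The set $L$ is \emph{locally finite} if $\approx_v$ has finitely many classes for every $v$.
\end{definition}

Identifying nodes with singletons, we apply this notion to all relations on nodes and sets.

\begin{lemma}
\label{lem:lf-closure}
If all the predicates of an expansion are locally finite, then so are all the relations definable in it.
\end{lemma}

\begin{proof}
A set recognised by an automaton is locally finite, because the class of $s$ is determined by the set of states from which $s$ is accepted. This covers the atomic formulae of $\TT$ and the property of being a singleton. A set consisting of one tree has at most two classes in each node, which covers parameters. Boolean operations and preimages under maps between alphabets clearly preserve local finiteness. Finally, let $L'$ be the projection of a locally finite set $L$ that forgets one coordinate. The class of $s$ for $L'$ is determined by the set of classes, for $L$, of the trees that project to $s$. This covers quantifiers.
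\end{proof}

\begin{lemma}
\label{lem:lf-order}
No well-order of the nodes is locally finite.
\end{lemma}

\begin{proof}
Suppose that $<$ is one. Choose $v$ such that the order type $\xi$ of $\cone(v)$ is the least possible. Then $\cone(v0)$ and $\cone(v1)$ also have type $\xi$.

Local finiteness in $v0$ implies that the set $\{b\in\cone(v1)\mid a<b\}$ takes only finitely many values as $a$ ranges over $\cone(v0)$. Hence $\cone(v0)\cup\cone(v1)$ splits into finitely many consecutive intervals, each contained in one of the two cones.

Let $\w^\gamma\leq\xi<\w^{\gamma+1}$. For $\eta<\w^{\gamma+1}$ let $k(\eta)$ be the coefficient of $\w^\gamma$ in the Cantor normal form of $\eta$. We have $k(\eta+\eta')=k(\eta)+k(\eta')$. Summing over the intervals, the type of $\cone(v0)\cup\cone(v1)$ has coefficient $2k(\xi)>k(\xi)$. This is impossible for a subset of $\cone(v)$.
\end{proof}

It remains to prove the following proposition. Its proof combines two devices from infinite hat puzzles~\cite{ht}: sums in a finite group and the axiom of choice.

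\begin{proposition}
\label{pro:lf-unif}
Every MSO formula $\varphi(\bar X,Y)$ over $\TT$ is uniformised by a function with a locally finite graph.
\end{proposition}

\begin{proof}
Let $\Aa$ be an automaton for $\varphi$ over $A\times\{0,1\}$, with $\Delta\neq\emptyset$. We call the coordinate $A$ the input and the other one the output. For an input tree $s$ let $W(s)$ be the set of states from which $\Aa$ accepts $s$ with some output. A transition $(q,(a,b),q_0,q_1)$ is \emph{usable} for $q$ and $s$ if $a=s(\epsilon)$ and $q_d\in W(s\restr d)$ for $d=0,1$. Such a transition exists if and only if $q\in W(s)$. In particular, $W(s)$ is determined by $s(\epsilon)$, $W(s\restr 0)$, and $W(s\restr 1)$.

For an input $t$, consider the parity game in which one player picks transitions that match the input and the other picks directions. By positional determinacy there is a function $\sigma_t$ that assigns to each node $v$ and each $q\in W(t\restr v)$ a transition usable for $q$ and $t\restr v$, such that every infinite path following $\sigma_t$ satisfies the parity condition.

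\myPar{Labellings} Let $G$ be the finite set of functions from $Q$ to $\Delta$, equipped with an arbitrary structure of an abelian group. Let $\Dd$ be a set of pairs $(v,s)$ of a node and an input tree, closed under $(v,s)\mapsto(vd,s\restr d)$ for $d=0,1$. A \emph{labelling} of $\Dd$ assigns to each of its pairs a vector $\lambda(v,s)\in G^{|v|}$ and an element $\delta(v,s)\in G$, such that in $G^{|v|+1}$ we have
\begin{equation}
\label{eq:sum}
\lambda(v0,s\restr 0)+\lambda(v1,s\restr 1)=\big(\lambda(v,s),\delta(v,s)\big).
\end{equation}
For $q\in W(s)$, the \emph{induced transition} in $(v,s)$ is $\delta(v,s)(q)$ if this transition is usable for $q$ and $s$. Otherwise it is the first usable transition in a fixed order on $\Delta$. Following the induced transitions gives a run from $q$ over $s$, together with an output. The labelling is \emph{good} if this run is accepting for all $(v,s)\in\Dd$ and $q\in W(s)$.

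\myPar{A total good labelling} The empty labelling is good, and so is the union of a chain of good labellings. By Zorn's lemma there is a maximal one. Let $\Dd$ be its domain. We claim that $\Dd$ contains $(\epsilon,t)$ for every $t$, and therefore contains all the pairs.

Suppose that $(\epsilon,t)\notin\Dd$. The set $N=\{v\mid(v,t\restr v)\notin\Dd\}$ is prefix-closed. Let $K\subseteq N$ consist of the nodes with infinitely many extensions in $N$. It is prefix-closed, and each node of $K$ has a child in $K$. We label the pairs $(v,t\restr v)$ for $v\in N$ in two steps.
\begin{itemize}
\item For $v\in N\setminus K$ we define $\lambda$ and $\delta$ by~\eqref{eq:sum}, by induction on the number of extensions of $v$ in $N$.
\item On $K$ we proceed from the root, where $\lambda$ is the empty vector. Given $\lambda(v,t\restr v)$, let $\delta(v,t\restr v)$ be any function that agrees with $\sigma_t(v,\cdot)$ on $W(t\restr v)$. At least one child of $v$ lies in $K$ and is not labelled yet. As $G$ is a group, the values of $\lambda$ in such children can be chosen so that~\eqref{eq:sum} holds.
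\end{itemize}
Consider a branch of a run induced from a new pair. If it stays in $N$ forever then it lies in $K$ and follows $\sigma_t$. Otherwise it reaches a pair $(v,s)\in\Dd$ in a state from $W(s)$, and continues as a branch of an accepting run. In both cases it satisfies the parity condition. So the extended labelling is good, contradicting maximality.

\myPar{The function} For $t$ such that $W(t)$ contains an initial state, let $F(t)$ be the output of the run induced in $(\epsilon,t)$ from the first such state. This run is accepting, so $F$ uniformises $\varphi$.

Fix a node $v$. To an input $s$ and an output $y$ assign the following data, which range over a finite set: the vector $\lambda(v,s)$, the set $W(s)$, and the set $O$ of those $q\in W(s)$ from which the run induced in $(v,s)$ has output $y$. Suppose that $(s,y)$ is placed in $v$ inside a fixed surrounding tree. By~\eqref{eq:sum}, the data determine $W$, $\lambda$, and $\delta$ in all proper prefixes of $v$. Hence they determine whether $F$ is defined on the resulting input and, if so, the output outside $\cone(v)$ and the state in $v$. The whole tree belongs to the graph of $F$ exactly when $F$ is defined, the output outside $\cone(v)$ is the given one, and the state in $v$ belongs to $O$. So the data determine the class of $(s,y)$ under $\approx_v$.
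\end{proof}

Let $\Ex_1$ be $\TT$ with the graphs of these functions, one for each formula. By Lemmas~\ref{lem:lf-closure} and~\ref{lem:lf-order}, no well-order of the nodes is definable in $\Ex_1$.

\section{Relations to descriptive set theory}
\label{sec:upper}

The second item of Theorem~\ref{thm:sharp} is a direct application of a classical uniformisation theorem.

\begin{theorem}[Novikov, Kond\^o, Addison; see {\cite[Section~4E]{moschovakis}}]
For every lightface $\Sigma^1_2$ relation $S\subseteq(\w\times 2^\w)\times 2^\w$ there is a lightface $\Sigma^1_2$ relation $S'\subseteq S$ that is the graph of a function with the same domain as $S$.
\end{theorem}

Code trees computably by elements of $2^\w$. Let $S(e,X,Y)$ say that the $e$-th automaton accepts the pair of trees coded by $X$ and $Y$. This means that there is a run all of whose branches satisfy an arithmetical condition, so $S$ is $\Sigma^1_2$. Take $S'$ from the theorem. Given an MSO formula $\varphi(\bar X,Y)$, compute the index $e$ of an equivalent automaton, and let $F_\varphi$ be the function with the graph $S'(e,\cdot,\cdot)$. It uniformises $\varphi$.

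Let $\Ex_2$ be $\TT$ with the graphs of all the functions $F_\varphi$. The predicates of $\Ex_2$ are defined by formulae of second-order arithmetic that can be computed from $\varphi$. Substituting these formulae reduces $\Thy(\Ex_2)$ to $\TA$. This completes the proof of Theorem~\ref{thm:sharp}.

\section{Conclusions}
\label{sec:conclusions}

Among the theories of expansions of the binary tree that uniformise MSO there is a least many-one degree, and it is that of second-order arithmetic. So the negative answer to Rabin's question persists in every decidable extension of the logic, and so does the ambiguity of the language $\Lbar$. The proof of the lower bound uses neither automata nor forcing. Applied to $\TT$ itself and combined with Rabin's decidability theorem, it gives a new proof that uniformisation fails over the tree, even with parameters.

The argument relies on families of siblings of unbounded size, through Lemma~\ref{lem:hats}. It does not cover the plain choice of a node from a set, nor the selection of strategies for the game languages $W_{i,k}$ considered in~\cite{skrzypczak}. It would be interesting to characterise the formulae that admit a uniformising function with a decidable theory.

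\begin{thebibliography}{99}

\bibitem{bs}
M.~Bilkowski and M.~Skrzypczak.
Unambiguity and uniformization problems on infinite trees.
In \emph{CSL}, LIPIcs 23, pages 81--100, 2013.

\bibitem{hats}
S.~Butler, M.~T. Hajiaghayi, R.~D. Kleinberg, and T.~Leighton.
Hat guessing games.
\emph{SIAM J. Discrete Math.}, 22(2):592--605, 2008.

\bibitem{cl}
A.~Carayol and C.~L\"oding.
MSO on the infinite binary tree: choice and order.
In \emph{CSL}, LNCS 4646, pages 161--176, 2007.

\bibitem{clnw}
A.~Carayol, C.~L\"oding, D.~Niwi\'nski, and I.~Walukiewicz.
Choice functions and well-orderings over the infinite binary tree.
\emph{Cent. Eur. J. Math.}, 8(4):662--682, 2010.

\bibitem{er}
C.~C. Elgot and M.~O. Rabin.
Decidability and undecidability of extensions of second (first) order theory of (generalized) successor.
\emph{J. Symbolic Logic}, 31(2):169--181, 1966.

\bibitem{ej}
E.~A. Emerson and C.~S. Jutla.
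Tree automata, mu-calculus and determinacy.
In \emph{FOCS}, pages 368--377, 1991.

\bibitem{gh}
Y.~Gurevich and L.~Harrington.
Trees, automata, and games.
In \emph{STOC}, pages 60--65, 1982.

\bibitem{gs}
Y.~Gurevich and S.~Shelah.
Rabin's uniformization problem.
\emph{J. Symbolic Logic}, 48(4):1105--1119, 1983.

\bibitem{ht}
C.~S. Hardin and A.~D. Taylor.
An introduction to infinite hat problems.
\emph{Math. Intelligencer}, 30(4):20--25, 2008.

\bibitem{ls96}
S.~Lifsches and S.~Shelah.
Uniformization, choice functions and well orders in the class of trees.
\emph{J. Symbolic Logic}, 61(4):1206--1227, 1996.

\bibitem{ls98}
S.~Lifsches and S.~Shelah.
Uniformization and Skolem functions in the class of trees.
\emph{J. Symbolic Logic}, 63(1):103--127, 1998.

\bibitem{moschovakis}
Y.~N. Moschovakis.
\emph{Descriptive Set Theory}.
American Mathematical Society, second edition, 2009.

\bibitem{rabin}
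M.~O. Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem{rabinovich}
A.~Rabinovich.
On uniformization in the full binary tree.
In \emph{MFCS}, LIPIcs 241, article 77, 2022.

\bibitem{rt}
A.~Rabinovich and D.~Tiferet.
Ambiguity hierarchy of regular infinite tree languages.
\emph{Log. Methods Comput. Sci.}, 17(3):18:1--18:28, 2021.

\bibitem{robinson}
R.~M. Robinson.
Restricted set-theoretical definitions in arithmetic.
\emph{Proc. Amer. Math. Soc.}, 9:238--242, 1958.

\bibitem{siefkes}
D.~Siefkes.
The recursive sets in certain monadic second order fragments of arithmetic.
\emph{Arch. Math. Logik Grundlag.}, 17:71--80, 1975.

\bibitem{skrzypczak}
M.~Skrzypczak.
Unambiguous languages exhaust the index hierarchy.
arXiv:1803.06163, 2018.

\end{thebibliography}

\end{document}
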